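\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\title{Solitary waves built from the functions $1/\cosh^n$: a complete method for quadratic equations and undecidability in general}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The method of simplest equation for the function $1/\cosh^n$ is extended to sums of arbitrarily many terms $(a+b\sinh\xi)/\cosh^n\xi$ with unknown real exponents. For a class of partial differential equations that includes those of any order with quadratic nonlinearity, one computable algebraic system gives all solitary waves of this kind with a given speed. This fails for cubic nonlinearity. For general polynomial equations no algorithm can decide whether such a wave exists. More precisely, the sets of natural values of a parameter for which a wave exists are exactly the recursively enumerable sets. All of them occur for semilinear Hamiltonian equations of Korteweg-de Vries type of one fixed order. When a nonlinear viscosity is added, the same holds for solitary waves of arbitrary shape. Two families of equations, with monomials of odd and of even grade, are treated as examples.
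\end{abstract}

\section{Introduction}

Solitary waves are among the few solutions of nonlinear partial differential equations that can often be written down explicitly. For integrable equations this is done by inverse scattering \cite{ggkm} or by the bilinear method \cite{hirota}. For other equations one usually prescribes the form of the wave. The method of simplest equation \cite{kudr}, its modified version \cite{v14,vdi,v19} and the simple equations method \cite{sesm} are of this type. They give sufficient conditions. When the chosen form fails, they do not tell whether a longer expression would succeed.
\par
Several results are known about this last question. The algorithms of Baldwin et al.\ \cite{bald} compute solutions that are polynomials in $\tanh$ and $1/\cosh$; for mixed polynomials the degree is restricted in advance to two. By a theorem of Eremenko \cite{erem}, reviewed in \cite{cmnw}, all meromorphic traveling waves can be found if the equation has one term of top degree and finitely many Laurent expansions at poles. Vo and Zhang \cite{vz} bound the degree of polynomial solutions of ordinary differential equations with a nonzero indicial polynomial. These results do not cover noninteger powers of $1/\cosh$, which have branch points. On the negative side, undecidability is known for analytic solutions of algebraic differential equations on a half-line \cite{dl}, for polynomial solutions of linear equations with several unknown parameters (see \cite{bouch}), and for Lyapunov stability of polynomial vector fields \cite{korda}. We know of no such result for solitary waves.
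\par
Let us recall how the method works. Consider the equation
\begin{equation}\label{pde}
\mathcal P=0,
\end{equation}
where $\mathcal P$ is a polynomial in $u(x,t)$ and its partial derivatives, with constant real coefficients and without a free term. The substitution $u=U(X)$, $X=x-ct$, gives an ordinary differential equation
\begin{equation}\label{ode}
E[U]=E(U,U',U'',\dots)=0 .
\end{equation}
A \emph{solitary wave} is a smooth real solution $U\not\equiv0$ that tends to zero with all its derivatives as $X\to\pm\infty$. Vitanov, Dimitrova and Ivanova \cite{vdi} take for $U$ a multiple of the solution $f=1/\cosh^n\xi$ of the simplest equation $f_\xi^2=n^2(f^2-f^{(2n+2)/n})$, where $n>0$ is real. Their theorem states that this reduces Eq.(\ref{pde}) to an algebraic system whose nontrivial solutions give solitary waves.
\par
We shall allow any finite series
\begin{equation}\label{ser}
U=\sum_{i=1}^{L}\frac{a_i+b_i\sinh\xi}{\cosh^{n_i}\xi},\qquad \xi=\alpha X,\quad \alpha>0 .
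\end{equation}
All parameters are real and the $n_i$ are distinct. Decay requires $n_i>0$, and $b_i=0$ when $n_i\le1$; these conditions are always assumed. Neither $L$ nor the $n_i$ are prescribed. A solitary wave of the form (\ref{ser}) will be called a \emph{series wave}, and the $n_i$ with $(a_i,b_i)\neq(0,0)$ will be called its \emph{exponents}. The class contains the waves of \cite{vdi} and all decaying polynomials in $\tanh\xi$ and $1/\cosh\xi$.
\par
Sect. 2 contains two theorems. Theorem \ref{th1} replaces the sufficient condition of \cite{vdi} by a description of all series waves for a wide class of equations, which includes the quadratic ones. Theorem \ref{th2} shows that no such description can be computed for all polynomial equations. Examples are given in Sect. 3, and some remaining questions in Sect. 4.

\section{Main result}

We write $u_0,u_1,\dots$ for the variables that stand for $U,U',\dots$, and $D$ for differentiation with respect to $X$. The monomial $u_{l_1}\cdots u_{l_d}$ has \emph{degree} $d$ and, in the terminology of \cite{v14,vdi}, \emph{grade} $g=l_1+\dots+l_d$. For $n>0$ we give it the \emph{weight} $dn+g$. Let $E\ne0$, let $\omega_n$ be the largest weight in $E$, and let $E_n$ be the sum of the terms of that weight. With $(r)_l=r(r+1)\cdots(r+l-1)$ we put
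\begin{equation}\label{bal}
\begin{split}
B_n(\gamma)&=E_n\bigl(\gamma,\gamma(n)_1,\gamma(n)_2,\dots\bigr),\\
\Phi_{n,\gamma}(r)&=\sum_l\frac{\partial E_n}{\partial u_l}\bigl(\gamma,\gamma(n)_1,\gamma(n)_2,\dots\bigr)\,(r)_l .
\end{split}
\end{equation}
A \emph{balance} is a pair $(n,\gamma)$ with $n>0$, complex $\gamma\neq0$ and $B_n(\gamma)=0$. We call $E$ \emph{regular} if
\begin{itemize}
\item[(R1)] only finitely many $n$ occur in balances;
\item[(R2)] for each of them $B_n\not\equiv0$, or all terms of $E_n$ have the same degree;
\item[(R3)] $\Phi_{n,\gamma}\not\equiv0$ for each balance.
\end{itemize}
If all terms of $E_n$ have degree $d$, then $\Phi_{n,\gamma}=\gamma^{d-1}\Phi_{n,1}$. Hence for regular $E$ the polynomials $\Phi_{n,\gamma}$ of all balances have only finitely many roots in total.
\par
For $n$ occurring in a balance, let $\Gamma_n$ be the set of finite sums (repetitions and the empty sum allowed) of the following numbers: the number $2$; the differences between $\omega_n$ and the weights of the monomials of $E$; the numbers $n-r$, where $r\in(0,n)$ is a root of $\Phi_{n,\gamma}$ for some balance $(n,\gamma)$. For regular $E$ the set
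\begin{equation}\label{lam}
\Lambda(E)=\bigcup_n\{\,n-\sigma:\ \sigma\in\Gamma_n,\ \sigma<n\,\}
\end{equation}
is finite.
\par
We need two elementary facts about the series (\ref{ser}). First, they are closed under addition, multiplication and differentiation. This follows from $\sinh^2\xi=\cosh^2\xi-1$ and
\begin{equation}\label{der}
\frac{d}{d\xi}\frac1{\cosh^r\xi}=-\frac{r\sinh\xi}{\cosh^{r+1}\xi},\qquad
\frac{d}{d\xi}\frac{\sinh\xi}{\cosh^r\xi}=\frac{1-r}{\cosh^{r-1}\xi}+\frac{r}{\cosh^{r+1}\xi}.
\end{equation}
Second, they are holomorphic for $|\mathrm{Im}\,\xi|<\pi/2$. Put $X=\ii\pi/(2\alpha)-\zeta$, with $\zeta$ small and on the positive imaginary axis. Then $\cosh\xi=-\ii\sinh\alpha\zeta$ and $\sinh\xi=\ii\cosh\alpha\zeta$, so that
\begin{equation}\label{exp}
\frac{a+b\sinh\xi}{\cosh^r\xi}=(-\ii\alpha\zeta)^{-r}
\left[a+\ii b+\left(\frac{\ii b}{2}-\frac r6(a+\ii b)\right)\alpha^2\zeta^2+\dots\right].
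\end{equation}
The bracket is a convergent series in $\zeta^2$. Since $a$ and $b$ are real, $a+\ii b=0$ only if the whole term vanishes. Note also that $D^l\zeta^{-r}=(r)_l\zeta^{-r-l}$.
\par
Let $V\ne0$ be the sum of a real constant and a series (\ref{ser}). We denote by $\ord V\ge0$ its largest exponent, which is $0$ for a constant. By Eq.(\ref{exp}) this is the order of growth of $V$ at $\zeta=0$. Thus $\ord$ is additive on products, and $\ord V'=\ord V+1$ for nonconstant $V$.
\par
Two lemmas precede the first theorem. The local step in Lemma \ref{l1} is the standard argument of the Painlev\'e test and of the Newton polygon method \cite{gs,bruno}.

\begin{lemma}\label{l1}
If $E$ is regular, then the exponents of every series wave of Eq.(\ref{ode}) belong to $\Lambda(E)$.
\end{lemma}
\begin{proof}
Let $n=\ord U$. By Eq.(\ref{exp}), $U=\sum_{\sigma\ge0}\gamma_\sigma\zeta^{\sigma-n}$, where $\gamma_0\ne0$ and $\sigma$ runs through finitely many arithmetic progressions. A monomial of degree $d$ and weight $\omega_n-\delta$ becomes a sum of multiples of
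\begin{equation}\label{prod}
\gamma_{\sigma_1}\cdots\gamma_{\sigma_d}\,\zeta^{\delta+\sigma_1+\dots+\sigma_d-\omega_n}.
\end{equation}
The coefficient of $\zeta^{-\omega_n}$ in $E[U]$ is $B_n(\gamma_0)$, so $(n,\gamma_0)$ is a balance.
\par
We claim that $\gamma_\sigma=0$ whenever $\sigma<n$ and $\sigma\notin\Gamma_n$. Otherwise take the smallest $\sigma$ for which this fails, and consider the nonzero terms (\ref{prod}) with $\delta+\sigma_1+\dots+\sigma_d=\sigma$. If all $\sigma_i<\sigma$, then all $\sigma_i\in\Gamma_n$, and so $\sigma\in\Gamma_n$, which is false. Therefore one $\sigma_i$ equals $\sigma$, the others are $0$, and $\delta=0$. The coefficient of $\zeta^{\sigma-\omega_n}$ in $E[U]$ is then $\gamma_\sigma\Phi_{n,\gamma_0}(n-\sigma)$. It must vanish, so $n-\sigma$ is a root of $\Phi_{n,\gamma_0}$ in $(0,n)$. This again gives $\sigma\in\Gamma_n$, and the claim follows.
\par
Suppose now that $U$ has an exponent $r$ with $n-r\notin\Gamma_n$, and take the largest one. Since $2\in\Gamma_n$, none of $r+2,r+4,\dots$ is an exponent. By Eq.(\ref{exp}) only the term with exponent $r$ contributes to $\gamma_{n-r}$. Hence $\gamma_{n-r}\ne0$, contrary to the claim.
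\end{proof}

\begin{lemma}\label{l2}
A nonzero polynomial $E$ without a free term is regular in each of the following cases:
\begin{itemize}
\item[(a)] $E$ has degree at most $2$;
\item[(b)] for every degree $d$ present in $E$, the monomials of degree $d$ that have the largest grade $g_d$ include $u_0^{d-1}u_{g_d}$ and have coefficients of one sign.
\end{itemize}
\end{lemma}
\begin{proof}
The polynomials $(r)_l$ are linearly independent. So (R3) means that the gradient of $E_n$ is nonzero at the point $u_l=\gamma(n)_l$. All coordinates of this point are nonzero. Moreover, $E_n$ contains terms of two different degrees for only finitely many $n$.
\par
(a) If $E_n$ is linear, it is one monomial and there is no balance. The quadratic terms of largest grade $g$ form a polynomial $\sum_{j\le g/2}q_ju_ju_{g-j}$. If $E_n$ equals this polynomial, then $B_n=\gamma^2I(n)$, where
\[
I(n)=\sum_{j\le g/2}q_j(n)_j(n)_{g-j}.
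\]
Let $j$ be the smallest index with $q_j\ne0$. If there are further terms, they have a double zero at $n=-j$, while the $j$th term has a simple zero there. Thus $I\not\equiv0$, which proves (R1). The derivative $\partial E_n/\partial u_{g-j}$ is $q_ju_j$ or $2q_ju_j$, so (R3) holds.
\par
If $E_n$ contains also a linear term $\lambda u_l$, then $l=n+g>g$. Here $B_n=\lambda(n)_l\gamma+I(n)\gamma^2\not\equiv0$ and $\partial E_n/\partial u_l=\lambda\neq0$.
\par
(b) By the sign condition, every degree $d$ present in $E_n$ contributes a nonzero multiple of $\gamma^d$ to $B_n$. Hence $B_n\not\equiv0$, and a balance needs at least two degrees. This gives (R1) and (R2). The smallest degree $d$ in $E_n$ has strictly the largest grade $g\ge1$. So $u_g$ occurs in $E_n$ only in the term $u_0^{d-1}u_g$, which gives (R3).
\end{proof}

Let us substitute (\ref{ser}) in $E$, keeping the $n_i$ as unknowns. By Eq.(\ref{der}) the result is a finite sum
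\begin{equation}\label{sub}
E[U]=\sum_\kappa\frac{C_\kappa+C^*_\kappa\sinh\xi}{\cosh^{e_\kappa}\xi}.
\end{equation}
The $e_\kappa$ are affine functions of the $n_i$ with integer coefficients, and $C_\kappa,C_\kappa^*$ are polynomials in $n_i,a_i,b_i,\alpha,c$.

\begin{theorem}\label{th1}
Consider Eq.(\ref{pde}) and its reduction (\ref{ode}).
\begin{itemize}
\item[(i)] A series (\ref{ser}) is a solution if and only if
\begin{equation}\label{sys}
\sum_{\kappa':\,e_{\kappa'}=e_\kappa}C_{\kappa'}=0,\qquad
\sum_{\kappa':\,e_{\kappa'}=e_\kappa}C^*_{\kappa'}=0\qquad\text{for all }\kappa .
\end{equation}
\item[(ii)] Let $E$ be regular for a given speed $c$; for instance, let it be nonzero and of degree at most $2$. Take the elements of $\Lambda(E)$ as the $n_i$. Then (\ref{sys}) is one finite polynomial system for $a_i,b_i,\alpha$, and its nontrivial real solutions give all series waves of speed $c$.
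\item[(iii)] One such system, with $c$ as a further unknown, gives the series waves of all speeds in two cases. The first is that $\mathcal P$ has degree $2$ and its quadratic terms contain no $t$-derivatives. The second is that $\mathcal P=u_t+\mathcal K(u,u_x,\dots)$, where $\mathcal K$ is regular and has a linear term of order at least $2$.
\item[(iv)] There is an equation of degree $3$ that has series waves of one speed with arbitrarily many terms.
\end{itemize}
If the coefficients of $\mathcal P$ are real algebraic numbers, an algorithm decides whether there is a series wave with at most a given number of terms. In case (ii) with algebraic $c$, and in case (iii), an algorithm decides whether there is any series wave.
\end{theorem}
\begin{proof}
The functions $\cosh^{-r}\xi$ and $\sinh\xi\cosh^{-r}\xi$, $r\in\mathbb R$, are linearly independent. To see this, separate the even and odd parts and compare the rates of decay. This proves (i). Part (ii) follows from (i) and Lemmas \ref{l1} and \ref{l2}.
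\par
In the first case of (iii) only the linear terms of $E$ depend on $c$, and only the highest of them can enter $E_n$. Multiplying its coefficient by $\lambda\ne0$ multiplies $\gamma$ and $\Phi_{n,\gamma}$ by $\lambda$ in the balance where it occurs. So $\Lambda(E)$ depends only on which linear monomials are present. In the second case $E=\mathcal K-cu_1$, and the linear monomial $u_1$ never enters $E_n$. Thus $E$ is regular, and $\Lambda(E)$ depends only on whether this monomial is present. In both cases the union of the sets $\Lambda(E)$ over all $c$ is finite, and we take its elements as the $n_i$.
\par
For (iv) put $T=\tanh X$ and $U_m=\cosh^{-2}X\,(1+\cosh^{-2}X)^m$, where $m=0,1,\dots$. This is a series with $m+1$ terms, and
\[
\frac{U_m'}{U_m}=-2T\,\frac{2-T^2+m(1-T^2)}{2-T^2}.
\]
By induction $U_m^{(l)}=U_mP_l(m,T)/(2-T^2)^l$, where the polynomial $P_l$ has degree at most $l$ in $m$ and at most $3l$ in $T$. So every cubic monomial in $u_0,\dots,u_{200}$ takes the value $U_m^3P(m,T)/(2-T^2)^{600}$, with $P$ of degree at most $600$ in $m$ and $1800$ in $T$. There are $\binom{203}{3}=1373701$ such monomials, and the polynomials $P$ lie in a space of dimension $601\cdot1801=1082401$. Hence some nonzero cubic form $G$ with rational coefficients vanishes on all $U_m$. The equation $u_t+u_x+G(u,u_x,\dots)=0$ has all the solutions $U_m(x-t)$.
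\par
Finally, for given $L$ the condition (\ref{sys}), together with the restrictions on the parameters, is a Boolean combination of polynomial equations and inequalities. The real solvability of such a condition with algebraic coefficients is decidable by Tarski's theorem \cite{tarski}. The set $\Lambda(E)$ is obtained from roots of nonzero polynomials in one variable with algebraic coefficients, so it is a computable set of real algebraic numbers.
\end{proof}

The theorem of \cite{vdi} is the ``if'' part of (i) for $L=1$, $b_1=0$. The first case of (iii) includes the Korteweg-de Vries, Kawahara, Kuramoto-Sivashinsky, Boussinesq, Camassa-Holm and Degasperis-Procesi equations. Lemma \ref{l2}(b) covers every nonzero $E=\sum_{d\ge1}L_d(u_0^d)$, where the $L_d$ are linear differential operators with constant coefficients.
\par
We turn to general polynomial equations. The plan is to build a system whose bounded solutions carry $k$ integers, and then to recover the whole system from one scalar function. The first step is modeled on the quantization of the pulse area in self-induced transparency \cite{mh}. The second is an algebraic counterpart of the reconstruction of a flow from one observable \cite{takens}. Consider, for $j=1,\dots,k$, the system
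\begin{equation}\label{aux}
\begin{gathered}
DT=h^2,\qquad Dh=-Th,\qquad Dp_j=-Tp_j,\qquad T^2+h^2=1,\\
\bigl(D-(2j-1)T\bigr)\bigl(D-2jT\bigr)y_j+4p_j^2y_j=h^2 .
\end{gathered}
\end{equation}
It defines a derivation $D$ of the ring $\mathcal A$ of polynomials over $\Q$ in $T,h,p_j,y_j,Dy_j$, taken modulo $T^2+h^2-1$. We put $p_0=h$ and
\begin{equation}\label{obs}
v=\sum_{j=1}^k y_j+\sum_{j=0}^k p_j^{K+2j},\qquad
\mathcal A_N=\Q[v,Dv,\dots,D^{N-1}v]\subset\mathcal A .
\end{equation}

\begin{lemma}\label{l3}
There are even numbers $K\ge4$ and $N$, depending only on $k$, such that $\mathcal A$ is a finitely generated $\mathcal A_N$-module and
\begin{equation}\label{scal}
D^Nv=F(v,Dv,\dots,D^{N-1}v)
\end{equation}
for a polynomial $F$ with rational coefficients.
\end{lemma}
\begin{proof}
Let $\mathcal B\subset\mathcal A$ be the subring generated over $\Q$ by $T$ and $p=(p_0,\dots,p_k)$. The elements $x_j=p_j^{K+2j}$ satisfy $Dx_j=-(K+2j)Tx_j$. So the column $Y$ with the $3k+1$ entries $x_j,y_j,Dy_j$ satisfies a linear system $DY=\mathsf MY+\mathsf b$ with coefficients in $\mathcal B[K]$. We have $v=\ell_0Y$ for a constant row $\ell_0$, and
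\begin{equation}\label{rows}
D^lv=\ell_lY+\beta_l,\qquad \ell_{l+1}=D\ell_l+\ell_l\mathsf M,\qquad \beta_{l+1}=D\beta_l+\ell_l\mathsf b,
\end{equation}
with $\beta_0=0$. The $\beta_l$ and the entries of the $\ell_l$ belong to $\mathcal B[K]$.
\par
In $\mathsf M$ and $\ell_l$ let us give $K$, for the moment, the transcendental value $\pi$. Let $Z$ be the closed set of complex points $(T,p)$ with $T^2+p_0^2=1$ at which the rows $\ell_0,\ell_1,\dots$ have a common null vector $Y_0\neq0$. We show that $Z$ is empty.
\par
Take the trajectory of the first line of (\ref{aux}) through a point of $Z$, and solve $Y'=\mathsf MY$, $Y(0)=Y_0$ along it. The $l$th derivative of $\ell_0Y$ is $\ell_lY$, and it vanishes at $X=0$. Hence $\ell_lY\equiv0$ for all $l$, while $Y$ never vanishes. This persists under analytic continuation, so the whole complex trajectory lies in $Z$. The trajectories are
\begin{equation}\label{traj}
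T=\tanh(X-X_0),\quad p_j=\frac{c_j}{\cosh(X-X_0)},\qquad\text{or}\qquad T=\pm1,\quad p_j=c_je^{\mp X},
\end{equation}
according as $h\ne0$ or $h=0$. Each has an equilibrium $T=\pm1$, $p=0$ in its closure, and this equilibrium must belong to $Z$. But at the equilibrium $x_j$ is a multiple of $e^{\mp(K+2j)X}$, and $y_j$ is a combination of $e^{\pm(2j-1)X}$ and $e^{\pm2jX}$. These $3k+1$ exponentials are distinct, so $\ell_0Y\equiv0$ forces $Y=0$. Thus $Z$ is empty.
\par
By Hilbert's Nullstellensatz the minors of size $3k+1$ of the rows $\ell_l$ generate the unit ideal of $\mathcal B\otimes\Q(\pi)$. By Cramer's rule the matrix with rows $\ell_0,\dots,\ell_{N_0-1}$ has a left inverse over this ring for some $N_0$. Since $\pi$ is transcendental, this is an identity with coefficients rational in the indeterminate $K$. It therefore holds for all large integers $K$. Applying the left inverse to Eq.(\ref{rows}), we find that each of the elements $p_j^{K+2j}$, $y_j$, $Dy_j$ is a polynomial in $T,p$ with coefficients in $\mathcal A_{N_0}$. The degrees of these polynomials are bounded by a number $d_0$ that does not depend on $K$.
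\par
Fix a large even $K>d_0$. Every element of $\mathcal A$ is a polynomial in $T,p$ over $\mathcal A_{N_0}$. Replacing $T^2$ by $1-p_0^2$ does not raise its degree, and replacing $p_j^{K+2j}$ by the expression just found lowers the degree of a monomial. By induction on the degree, $\mathcal A$ is spanned over $\mathcal A_{N_0}$ by the monomials $T^\epsilon\prod_j p_j^{i_j}$ with $\epsilon\le1$ and $i_j<K+2j$.
\par
The ring $\mathcal A_{N_0}$ is Noetherian. So the increasing chain of submodules $\mathcal A_N$, $N\ge N_0$, of the finitely generated module $\mathcal A$ becomes stationary. For large even $N$ we get $D^Nv\in\mathcal A_N$, which is Eq.(\ref{scal}).
\end{proof}

A set $S\subset\mathbb N=\{0,1,\dots\}$ is \emph{recursively enumerable} if some algorithm lists its elements. We use the Davis-Putnam-Robinson-Matiyasevich theorem in the following form \cite{mat}. There is a number $k_0$ such that every recursively enumerable $S$ is the set of $\tau\in\mathbb N$ for which $P(\tau,\eta)=0$ has a solution $\eta\in\mathbb N^{k_0}$, where $P$ is a suitable polynomial with integer coefficients.
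\par
In $P^2+(\tau-\eta_0)^2$ replace each of $\eta_0,\dots,\eta_{k_0}$ by a sum of four squares, and then write each new unknown as a difference $m_{2i-1}-m_{2i}$. Every integer is a difference of two arbitrarily large integers. So we obtain a polynomial $Q(\tau,m_1,\dots,m_k)$, with $k=8(k_0+1)$, such that for \emph{real} $\tau$
\begin{equation}\label{dio}
\tau\in S\iff Q(\tau,m)=0\ \text{ for some integers } m_j \text{ with } |m_j|>j .
\end{equation}
From now on $k$ has this value, and $K$ and $N$ are given by Lemma \ref{l3}. None of them depends on $S$.

\begin{lemma}\label{l4}
For every recursively enumerable $S$ there are polynomials $G_0=u_N-F(u_0,\dots,u_{N-1})$ and $G_1,\dots,G_q\in\Q[\tau,u_0,\dots,u_N]$ with the following properties. In each $G_i$ all grades have the same parity. For real $\tau$ the system
\begin{equation}\label{G}
G_0[U]=\dots=G_q[U]=0
\end{equation}
has a real solution $U\not\equiv0$, bounded on $\mathbb R$ together with its derivatives, if and only if $\tau\in S$. Every such solution is a polynomial without a free term in $1/\cosh^2(X-X_0)$, with real $X_0$.
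\end{lemma}
\begin{proof}
Let $\widetilde Q=h^eQ(\tau,p_1/h,\dots,p_k/h)$, where $e$ is the degree of $Q$ in $m$. Let $J$ be the kernel of the homomorphism
\[
\Q[\tau,u_0,\dots,u_N]\to\mathcal A[\tau]/(\widetilde Q),\qquad u_l\mapsto D^lv .
\]
The automorphism of $\mathcal A$ that changes the signs of $T$ and of all $Dy_j$ anticommutes with $D$ and fixes $v$ and $\widetilde Q$. Hence $J$ is invariant under $u_l\mapsto(-1)^lu_l$, and $F$ in Eq.(\ref{scal}) can be replaced by its part of even grade. We take $G_0=u_N-F\in J$ and complete it to a finite set of generators of $J$, each having grades of one parity.
\par
Let $U\not\equiv0$ be a solution of (\ref{G}) as in the statement. By Lemma \ref{l3} the ring $\mathcal A[\tau]/(\widetilde Q)$ is integral over its subring $\Q[\tau,u_0,\dots,u_N]/J$. A homomorphism into $\mathbb C$ extends to any integral extension \cite[Ch.~5]{am}. So there is a complex initial point for the system (\ref{aux}) at which $\widetilde Q=0$ and $D^lv=U^{(l)}(0)$ for $l\le N$.
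\par
Follow the trajectory of this point for real $X$. Both $v$ and $U$ solve Eq.(\ref{scal}) with the same initial data, so $v=U$. Every coordinate of the trajectory satisfies a monic equation whose coefficients are polynomials in $U,\dots,U^{(N-1)}$. Therefore the trajectory is bounded and exists for all real $X$.
\par
If $h=0$, then Eq.(\ref{traj}) and boundedness give $p_j=0$. Then $y_j$ is a bounded combination of $e^{\pm(2j-1)X}$ and $e^{\pm2jX}$, so $y_j=0$ and $U\equiv0$, which is excluded. Hence
\[
T=\tanh(X-X_0),\qquad h^2=s:=\frac{1}{\cosh^2(X-X_0)},\qquad p_j=m_jh,
\]
where the complex constants $m_j$ satisfy $Q(\tau,m)=0$. Since $T$ has no real pole, we may take $|\mathrm{Im}\,X_0|<\pi/2$.
\par
We introduce $z=s^jy_j$ and $\phi=\int_0^{X-X_0}d\xi/\cosh\xi$. Then $s=\cos^2\phi$, and $\phi\to\pm\pi/2$ as $X\to\pm\infty$. The last equation in (\ref{aux}) becomes $(D+T)Dz+4m_j^2sz=s^{j+1}$. As $(D+T)D=s\,d^2/d\phi^2$, this is
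\begin{equation}\label{osc}
z_{\phi\phi}+4m_j^2z=\cos^{2j}\phi .
\end{equation}
So $z$ is an entire function of $\phi$. Since $y_j$ is bounded and $j\ge1$, both $z$ and $z_\phi$ vanish at $\phi=\pm\pi/2$. Multiply Eq.(\ref{osc}) by $\cos2m_j\phi$ and integrate by parts twice. With Cauchy's beta integral \cite[Eq.~5.12.5]{dlmf} we obtain
\[
0=\int_{-\pi/2}^{\pi/2}\cos^{2j}\phi\,\cos2m_j\phi\,d\phi
=\frac{\pi\,(2j)!}{4^j\,\Gamma(j+1+m_j)\,\Gamma(j+1-m_j)} .
\]
Thus $m_j$ is an integer with $|m_j|>j$, and $\tau\in S$ by (\ref{dio}).
\par
For such $m_j$, Eq.(\ref{osc}) has the solution $z=\sum_{i=j+1}^{|m_j|}z_is^i$, where
\begin{equation}\label{rec}
z_{j+1}=\frac1{(2j+1)(2j+2)},\qquad z_{i+1}=\frac{4(i^2-m_j^2)}{(2i+1)(2i+2)}\,z_i .
\end{equation}
This follows from $(s^i)_{\phi\phi}=2i(2i-1)s^{i-1}-4i^2s^i$. It is the only solution with $z=z_\phi=0$ at $\pi/2$. Consequently, with $m_0=1$,
\begin{equation}\label{wave}
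U=\sum_{j=1}^k\sum_{i=j+1}^{|m_j|}z_is^{i-j}+\sum_{j=0}^k(m_j^2s)^{K/2+j},
\end{equation}
where the $z_i$ depend on $j$ through Eq.(\ref{rec}). This polynomial in $s$ has no free term, and its coefficient of $s$ is positive. So the poles of $U$ are exactly the points $X_0+\ii\pi/2+\ii\pi\mathbb Z$. As $U$ is real, this set is symmetric about the real axis. Together with $|\mathrm{Im}\,X_0|<\pi/2$ this shows that $X_0$ is real.
\par
Conversely, let $\tau\in S$, choose $m$ by (\ref{dio}) and put $X_0=0$. The formulas above define a solution of (\ref{aux}) on which $\widetilde Q=0$. Then the function (\ref{wave}) is a nonzero solution of (\ref{G}).
\end{proof}

It remains to turn the system (\ref{G}) into one evolution equation without creating new waves. We write $\delta H/\delta u=\sum_l(-D)^l\partial H/\partial u_l$ for the variational derivative.

\begin{theorem}\label{th2}
There is a number $N$ with the following property. For every recursively enumerable set $S\subset\mathbb N$ there are polynomials $H,\nu\in\Q[\tau,u,u_x,\dots]$, with $\nu$ a sum of squares, such that the equation
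\begin{equation}\label{kdv}
u_t+\frac{\partial}{\partial x}\frac{\delta H}{\delta u}=\varepsilon\frac{\partial}{\partial x}(\nu u_x)
\end{equation}
has the form $u_t+\partial_x^{2N+5}u+(\text{terms of lower order})=0$, and for real $\tau$ and $\varepsilon$ the following holds.
\begin{itemize}
\item[(i)] For $\varepsilon=0$ the equation is Hamiltonian and contains only monomials of odd grade. It has a series wave if and only if $\tau\in S$.
\item[(ii)] For $\varepsilon\ne0$ it has a solitary wave, of any shape and speed, if and only if $\tau\in S$.
\end{itemize}
All waves in (i) and (ii) are polynomials in $1/\cosh^2(x-t-X_0)$. Conversely, for any equation (\ref{pde}) with coefficients in $\Q[\tau]$, the set of $\tau\in\mathbb N$ for which a series wave exists is recursively enumerable.
\end{theorem}
\begin{proof}
Take the $G_i$ from Lemma \ref{l4} and put
\begin{equation}\label{ham}
\nu=\sum_{i=0}^qG_i^2,\qquad w=u_{N+1},\qquad
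H=\frac12u_0^2+\frac12(D^2G_0)^2+\nu\sum_{l=1}^{N+3}w^{lM},
\end{equation}
where the large even number $M$ is chosen below. All monomials of $H$ have even grade, and $\delta/\delta u$ preserves the grade. Since $N$ is even, the variational derivative of the second term is $u_{2N+4}$ plus terms of lower order. That of the third term has order at most $2N+2$. So Eq.(\ref{kdv}) has the stated form. After one integration, its solitary waves are the nonzero decaying solutions of
\begin{equation}\label{tw}
-cU+\frac{\delta H}{\delta u}[U]=\varepsilon\,\nu[U]\,U' .
\end{equation}
\par
If $U$ is real and $\nu[U]\equiv0$, then all $G_i[U]$ vanish. So do $D^2G_0[U]$ and all first partial derivatives of $\nu$, and Eq.(\ref{tw}) reduces to $(1-c)U=0$. By Lemma \ref{l4}, solitary waves with $\nu[U]\equiv0$ exist exactly when $\tau\in S$, and they have the stated form. We have to show that $\nu[U]\equiv0$ for every wave in (i) and (ii).
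\par
Let $\varepsilon\ne0$. The polynomial $u_1\,\delta H/\delta u$ is a total derivative, because it differs from $DH$ by one. Multiplying Eq.(\ref{tw}) by $U'$ and integrating over $\mathbb R$ gives $\int\nu[U]\,U'^2dX=0$. The function $U$ is not constant, and it is analytic because Eq.(\ref{tw}) is solved for its highest derivative. Since $\nu\ge0$, we get $\nu[U]\equiv0$.
\par
Let $\varepsilon=0$. For integers $\mu\ge N+2$ we have
\[
\frac{\delta(\nu w^\mu)}{\delta u}=(-D)^{N+1}(\mu w^{\mu-1}\nu)+\sum_{l=0}^N(-D)^l\Bigl(w^\mu\frac{\partial\nu}{\partial u_l}\Bigr)=w^{\mu-N-2}\,W_\mu .
\]
Here $W_\mu$ is a polynomial in $\mu,\tau,u_0,\dots,u_{2N+2}$. Its degree in $\mu$ is $N+2$, and the coefficient of $\mu^{N+2}$ is $(-u_{N+2})^{N+1}\nu$. Eq.(\ref{tw}) becomes
\begin{equation}\label{sep}
R+\sum_{l=1}^{N+3}w^{lM-N-2}\,W_{lM}=0,\qquad R=(1-c)u_0+\frac12\frac{\delta(D^2G_0)^2}{\delta u}.
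\end{equation}
Let $C$ bound the degrees and the grades of all monomials of $R$ and $W_\mu$ in the variables $u_l$. This bound does not depend on $\mu$. We choose $M>C+N+2$.
\par
Let $U$ be a series wave with $\ord U=n$, and put $\rho=\ord w[U]=n+N+1$. Each of the functions $R[U]$ and $W_\mu[U]$ is either zero or has order between $0$ and $C(n+1)\le C\rho$. Suppose that $W_{lM}[U]\ne0$ for some $l$, and take the largest such $l$. The corresponding term of Eq.(\ref{sep}) has order at least $(lM-N-2)\rho$. The preceding terms of the sum have order at most $((l-1)M-N-2+C)\rho$, and $R[U]$ has order at most $C\rho$. Both numbers are smaller, so Eq.(\ref{sep}) cannot hold.
\par
Hence $W_\mu[U]=0$ for $N+3$ values of $\mu$, and therefore for all $\mu$. The leading coefficient gives $(U^{(N+2)})^{N+1}\nu[U]\equiv0$. The function $U^{(N+2)}$ is analytic and nonzero, so $\nu[U]\equiv0$.
\par
For the converse statement, run the algorithm of Theorem \ref{th1} through all pairs $(\tau,L)\in\mathbb N^2$, and list $\tau$ whenever a wave with at most $L$ terms exists.
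\end{proof}

Two choices of $S$ are worth noting. If $S$ is the set of primes, then Eq.(\ref{kdv}) with $\varepsilon=1$ has a solitary wave exactly when the real parameter $\tau$ is a prime number. If $S$ is the halting set, we obtain one family of equations for which no algorithm decides from $\tau\in\mathbb N$ whether a series wave exists, or, for $\varepsilon\ne0$, whether any solitary wave exists. In this family the number of terms of the shortest series wave has no computable bound in terms of $\tau$. Indeed, such a bound together with Theorem \ref{th1} would decide membership in $S$.

\section{Examples}

We apply Theorem \ref{th1} to two families of equations. In both, the aim is to show that no series waves have been missed.

\subsection{Case of an equation whose monomials have odd grade}

Consider the Korteweg-de Vries equation of order $2m+1$ with a power nonlinearity,
\begin{equation}\label{e1}
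u_t+\frac{\partial}{\partial x}\Bigl(\lambda u^p+\sum_{j=1}^m\lambda_j\frac{\partial^{2j}u}{\partial x^{2j}}\Bigr)=0,
\end{equation}
where $p\ge2$ is an integer and $\lambda\lambda_m\neq0$. After one integration $E=\lambda u_0^p+\sum_{j=0}^m\lambda_ju_{2j}$, with $\lambda_0=-c$. This polynomial is regular by Lemma \ref{l2}(b). The balances are given by
\[
n=\frac{2m}{p-1},\qquad \lambda\gamma^{p-1}=-\lambda_m(n)_{2m},\qquad
\Phi(r)=\lambda_m\bigl[(r)_{2m}-p\,(n)_{2m}\bigr].
\]
The function $(r)_{2m}$ increases for $r>0$, so $\Phi$ has no root in $(0,n)$. Hence the exponents of every series wave are among $n,n-2,n-4,\dots$.

\subsubsection{Case $p\ge m+1$}

Here $n\le2$, so $U=(a+b\sinh\xi)/\cosh^n\xi$. Suppose that $b\ne0$. Then $n>1$, that is, $p<2m+1$. In the notation of Lemma \ref{l1}, the coefficient of $\zeta^{2-\omega_n}$ in $E[U]$ gives
\[
\gamma_2\Phi(n-2)+\lambda_{m-1}(n)_{2m-2}\,\gamma_0=0 .
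\]
For $1<n\le2$ we have $(n-2)_{2m}\le0$. So $\Phi(n-2)\ne0$, and $\gamma_2/\gamma_0$ is real. By Eq.(\ref{exp}) its imaginary part is $\alpha^2ab/[2(a^2+b^2)]$. Thus $a=0$. Then $U$ is an odd function, and $p$ must be odd.
\par
Therefore, for $p\ge m+1$, the one-term waves of \cite{vdi} are the only possible series waves unless $p$ is odd and $p\le2m-1$. In that case the only other possible form is $b\sinh\xi/\cosh^n\xi$.

\subsubsection{Case $m=3$, $p=5$}

The second form does occur. Let $\alpha=2$ and $v_i=\sinh\xi/\cosh^{3/2+2i}\xi$. From Eq.(\ref{der}),
\[
15v_1=(1-D^2)v_0,\qquad 63v_2=(25-D^2)v_1,\qquad 143v_3=(81-D^2)v_2 .
\]
Since $v_0^5=v_1-2v_2+v_3$, we get $135135\,v_0^5=(1-D^2)(D^4+180D^2+3884)v_0$. So the equation
\begin{equation}
u_t+\bigl(135135\,u^5+3704\,u_{xx}+179\,u_{xxxx}+u_{xxxxxx}\bigr)_x=0
\end{equation}
has the solitary wave
\begin{equation}
u(x,t)=\frac{\sinh[2(x-3884\,t)]}{\cosh^{3/2}[2(x-3884\,t)]}.
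\end{equation}
This wave is not meromorphic, and it is not of the form used in \cite{vdi}.

\subsection{Case of an equation whose monomials have even grade}

One-term waves were found in \cite{vdi} for the equation
\begin{equation}\label{e2}
\lambda_1u_{xxxx}+\lambda_2u^qu_{tt}+\lambda_3u+\lambda_4u^{q+1}=0 .
\end{equation}
Let $q$ be a positive integer, $\lambda_1\lambda_2\ne0$ and $c\neq0$. Lemma \ref{l2}(b) applies. The balances have $n=2/q$ and $\lambda_2c^2\gamma^q=-\lambda_1(n+2)(n+3)$, and
\[
\Phi(r)=\lambda_1\bigl\{(r)_2\,[(r+2)(r+3)-(n+2)(n+3)]-q\,(n)_4\bigr\}.
\]
The expression in braces is negative for $0<r<n$. The differences of weights are even and $n\le2$, so $\Lambda(E)=\{2/q\}$.
\par
For $q\ge2$ we have $n\le1$, and so $b=0$. For $q=1$ the balance shows that $\gamma=-(a+\ii b)/\alpha^2$ is real, and again $b=0$. Hence every moving series wave of Eq.(\ref{e2}) has the form $a/\cosh^{2/q}\xi$. For this equation the ansatz of \cite{vdi} misses none of them.

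\section{Concluding Remarks}

The limits of the method named in \cite{vdi} are the size of the algebraic system and the degrees of its equations. For regular equations these are the only obstacles, since by Theorem \ref{th1} one finite system contains all series waves of a given speed. For general polynomial equations there is also an obstacle of principle. By Theorem \ref{th2}, no computable balance rule can say where the series may be cut off, even for semilinear Hamiltonian equations with monomials of odd grade only.
\par
The equations in Theorem \ref{th2} are constructed for this purpose and are not physical models. Their order is fixed, but the proof gives no numerical value for it. Degree $2$ is the exact limit for the finiteness statement of Theorem \ref{th1}, but we do not know whether the existence of a series wave is already undecidable in degree $3$. We also do not know whether the viscous term can be dropped from part (ii) of Theorem \ref{th2}.

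\end{document}
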